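# A short proof of the Bobkov–Chistyakov–Götze expansion in the randomized central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a centered isotropic random vector on the sphere of radius $\sqrt n$. Bobkov, Chistyakov and Götze proved an asymptotic expansion for the mean square $L^2$ distance between a random marginal of $X$ and the normal law, together with a bound for the Kolmogorov distance. We derive both from one identity, using only the orthogonality and completeness of the Hermite polynomials. The proof also removes the logarithm from the third-moment term of the Kolmogorov bound and gives the exact constant of that term.

## 1. The theorem and earlier work

Let $X$ be a random vector in $\mathbb R^n$, $n\ge2$, and let $Y$ be an independent copy. Let $\theta$ be uniform on $S^{n-1}$, and let $F_\theta$ be the distribution function of $\langle X,\theta\rangle$ for fixed $\theta$. Write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and put

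$$
\omega=\|F_\theta-\Phi\|_2,\qquad \rho=\|F_\theta-\Phi\|_\infty,\qquad
\xi=\frac{\langle X,Y\rangle}{n},\qquad \mu_k=\mathbb E\,\xi^k .
$$

The norms refer to Lebesgue measure on $\mathbb R$. In the notation of [1], $\mu_3=m_3^3/n^{3/2}$ and $\mu_4=m_4^4/n^2$. The positive constants $c,C$, and those implied by $O(\cdot)$, are absolute.

**Theorem.** *Suppose that $\mathbb EX=0$, $\mathbb EX_iX_j=\delta_{ij}$ and $|X|^2=n$ almost surely. Then*

$$
\mathbb E\,\omega^2=\frac{\mu_3}{16\sqrt\pi}+O(\mu_4), \tag{1}
$$

$$
\sqrt{\mathbb E\,\rho^2}=\sqrt{\frac{\mu_3}{12\pi}}+O\big(\sqrt{\mu_4}\,\log n\big). \tag{2}
$$

**Previous results.** The main theorem of Bobkov, Chistyakov and Götze [1, Theorem 1.1] has the same hypotheses. It consists of (1) and the bound

$$
\mathbb E\,\rho^2\le C(\log n)\,\mu_3+C(\log n)^2\mu_4 . \tag{3}
$$

Squaring (2) gives (3) without the first logarithm.

The proof in [1] is Fourier analytic. It imports three estimates from earlier papers: an Edgeworth expansion for the characteristic function of $\theta_1$, a decay bound for that function, and a comparison of the averaged law $\mathbb EF_\theta$ with $\Phi$. Formula (1) then comes from a Plancherel computation (Sections 4–5 there). The bound (3) needs a separate argument (Sections 8–10), with a Berry–Esseen smoothing inequality, a small-ball estimate for $X-Y$, and an analysis of three frequency ranges.

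Klartag [2] recently simplified arguments of [1] in order to prove the sharp rate $1/n$ for log-concave vectors. He writes $\mathbb E\omega^2$ as an energy with kernel $|x-y|$ and applies Taylor's formula. Hu [3] uses a related kernel expansion for the Wasserstein distance. The energy formula can also be used to shorten the proof of (1). However, the passage to $\rho$ in [2] requires square-integrable marginal densities, whereas in the Theorem $X$ may be discrete. I know of no earlier proof of (3) by a method other than that of [1].

**What is new.** We give a single short argument for both halves of the theorem, and it yields the sharper statement (2). It uses none of the three imported estimates, no characteristic functions and no smoothing inequality.

The idea is to replace $\theta$ by a Gaussian vector and expand in Hermite polynomials. The replacement dilates the marginal by a random factor $1+O(n^{-1/2})$, which at first seems too large an error. But the Hermite term of degree two is exactly the linearization of this dilation, so the two cancel. The term of degree three is the main term, and all higher degrees are bounded at once by $\mu_4$.

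The tools are classical. Gaussian directions are a familiar device in this subject; see, for example, [4]. Hermite expansion of indicators followed by chaining is the method of Dehling and Taqqu [5] for empirical processes; see also [6, 7] for general Gaussian vectors. The dyadic argument in Step 4 is that of Rademacher and Menshov.

## 2. Proof of the Theorem

Define the normalized Hermite polynomials by

$$
e^{ux-u^2/2}=\sum_{k\ge0}h_k(x)\frac{u^k}{\sqrt{k!}}.
$$

Thus $h_0=1$, $h_1=x$, $h_2=(x^2-1)/\sqrt2$ and $h_3=(x^3-3x)/\sqrt6$. We use two textbook facts [8, Chapters 1–2]. First, the $h_k$ form an orthonormal basis of $L^2(\varphi(x)\,dx)$. Second, if $N,N'$ are jointly Gaussian standard normal variables with correlation $t\in[-1,1]$, then

$$
\mathbb E\,h_j(N)h_k(N')=\delta_{jk}\,t^k. \tag{4}
$$

This follows by comparing coefficients in $\mathbb E\,e^{uN-u^2/2}e^{vN'-v^2/2}=e^{tuv}$.

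We have $|\xi|\le1$, and isotropy gives $\mu_2=1/n$. Hence

$$
\mu_3\le \frac1n,\qquad \frac1{n^2}=\mu_2^2\le\mu_4,\qquad \mu_k\le\mu_4\quad(k\ge4). \tag{5}
$$

For a function $f$ and an interval $I=(x,y]$, possibly unbounded, we write $f(I)=f(y)-f(x)$.

### Step 1. The Hermite expansion

Let $G$ be a standard Gaussian vector in $\mathbb R^n$, independent of $X$ and $Y$. Write $G=\sqrt n\,r\theta$, where $r=|G|/\sqrt n$. Then $\theta$ is uniform on the sphere and independent of $r$. Let $\mathbb E_X$ and $\mathbb P_X$ denote integration over $X$ alone. Put $U=X/\sqrt n$, $V=Y/\sqrt n$, and

$$
H(x)=\mathbb P_X\{\langle U,G\rangle\le x\}=F_\theta(x/r),\qquad
Z_k=\mathbb E_X\,h_k(\langle U,G\rangle).
$$

Given $X$ and $Y$, the variables $\langle U,G\rangle$ and $\langle V,G\rangle$ are standard normal with correlation $\xi$. So (4) gives

$$
\mathbb E\,Z_jZ_k=\mathbb E\,h_j(\langle U,G\rangle)\,h_k(\langle V,G\rangle)=\delta_{jk}\,\mu_k. \tag{6}
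$$

In particular $\mu_k\ge0$. Since $X$ is centered and isotropic,

$$
Z_0=1,\qquad Z_1=0,\qquad Z_2=(r^2-1)/\sqrt2 .
$$

The Hermite coefficients of $\mathbf 1_{(-\infty,x]}$ are $a_k(x)=\int_{-\infty}^xh_k\varphi$. In particular,

$$
a_0=\Phi,\qquad a_2(x)=-\frac{x\varphi(x)}{\sqrt2},\qquad a_3(x)=\frac{(1-x^2)\varphi(x)}{\sqrt6}.
$$

Evaluate the expansion of this indicator at $\langle U,G\rangle$ and apply $\mathbb E_X$, which is a contraction in mean square. For each $x$ we obtain $H(x)=\sum_k a_k(x)Z_k$, with convergence in mean square. Define

$$
T(x)=\sum_{k\le3}a_k(x)Z_k=\Phi(x)-\tfrac12(r^2-1)\,x\varphi(x)+a_3(x)Z_3,
\qquad R=H-T.
$$

Note that $R(\pm\infty)=0$. By (5), (6) and Parseval's identity for $\mathbf 1_I$, every interval $I$ satisfies

$$
\mathbb E\,R(I)^2=\sum_{k\ge4}a_k(I)^2\mu_k\le\mu_4\sum_{k\ge1}a_k(I)^2=\mu_4\,\Phi(I)\big(1-\Phi(I)\big). \tag{7}
$$

### Step 2. The dilation cancels the quadratic term

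Subtracting $\Phi(x/r)$ from $H=T+R$ gives the basic identity

$$
\boxed{\,(F_\theta-\Phi)(x/r)=a_3(x)Z_3+R(x)+\varepsilon(x)\,} \tag{8}
$$

where

$$
\varepsilon(x)=\Phi(x)-\tfrac12(r^2-1)\,x\varphi(x)-\Phi(x/r).
$$

Up to sign, $\varepsilon(x)$ is the first-order Taylor remainder of $s\mapsto\Phi(x/\sqrt s)$ about $s=1$, evaluated at $s=r^2$. We claim that

$$
\|\varepsilon\|_p\le C(r^2-1)^2\qquad(p=2,\infty).
$$

If $|r^2-1|\le\frac12$, this follows from Taylor's formula. Indeed, with $y=x/\sqrt s$,

$$
\big|\partial_s^2\,\Phi(x/\sqrt s)\big|=\frac{|3y-y^3|\,\varphi(y)}{4s^2}\le Ce^{-x^2/4}
\qquad\big(\tfrac12\le s\le\tfrac32\big).
$$

If $|r^2-1|>\frac12$, compare both $\Phi(x)$ and $\Phi(x/r)$ with $\mathbf 1_{\{x\ge0\}}$. The triangle inequality gives $\|\varepsilon\|_p\le C(1+r^2)$, which in this range is at most a constant times $(r^2-1)^2$. This proves the claim.

Since $nr^2$ has the $\chi_n^2$ distribution,

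$$
\mathbb Er^2=1,\qquad \mathbb E(r^2-1)^2=\frac2n,\qquad \mathbb E(r^2-1)^4=\frac{12(n+4)}{n^3}\le\frac{36}{n^2}. \tag{9}
$$

Together with (5), this gives

$$
\mathbb E\|\varepsilon\|_p^2\le C\mu_4\qquad(p=2,\infty). \tag{10}
$$

### Step 3. The $L^2$ distance

The variable $Z_3$ is orthogonal to $R(x)$ by (6). It is also orthogonal to $\varepsilon(x)$, because $Z_3$ is odd in $G$ and $\varepsilon(x)$ is even in $G$. Square (8), take expectations and integrate in $x$. Since $r$ and $\theta$ are independent,

$$
\mathbb Er\cdot\mathbb E\omega^2=\|a_3\|_2^2\,\mu_3+\mathbb E\|R+\varepsilon\|_2^2 .
$$

Here

$$
\|a_3\|_2^2=\frac1{12\pi}\int(1-x^2)^2e^{-x^2}\,dx=\frac1{16\sqrt\pi}.
$$

By (7), $\mathbb E\|R\|_2^2\le\mu_4\int\Phi(1-\Phi)\le C\mu_4$. With (10), this gives $\mathbb E\|R+\varepsilon\|_2^2\le C\mu_4$. Finally, (9) shows that

$$
0\le1-\mathbb Er=\tfrac12\mathbb E(r-1)^2\le\tfrac12\mathbb E(r^2-1)^2=\frac1n.
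$$

Thus $1\le 1/\mathbb Er\le1+2/n$. Since $\mu_3/n\le\mu_4$ by (5), dividing by $\mathbb Er$ proves (1).

### Step 4. The Kolmogorov distance

Let $L=\lceil2\log_2n\rceil$. For $1\le l\le L$, let $\mathcal D_l$ be the partition of $\mathbb R$ into $2^l$ consecutive intervals with $\Phi(I)=2^{-l}$. Put $x_j=\Phi^{-1}(j2^{-L})$ for $0\le j\le2^L$.

For $0<j<2^L$, the binary expansion of $j$ writes $(-\infty,x_j]$ as a disjoint union of intervals, at most one from each $\mathcal D_l$. By Cauchy–Schwarz and (7),

$$
\mathbb E\max_jR(x_j)^2\le L\sum_{l=1}^L\sum_{I\in\mathcal D_l}\mathbb E\,R(I)^2\le L^2\mu_4 .
$$

It remains to fill in the gaps of the grid. If $\Phi(I)\le2^{-L}$, the Cauchy–Schwarz and Bessel inequalities give

$$
T(I)^2\le\sum_{k\le3}a_k(I)^2\sum_{k\le3}Z_k^2\le2^{-L}\sum_{k\le3}Z_k^2=:\delta^2,
$$

where $\delta\ge0$. By (5) and (6), $\mathbb E\delta^2\le n^{-2}(1+\mu_2+\mu_3)\le2\mu_4$. Since $H=T+R$ is nondecreasing,

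$$
R(x_{j-1})-\delta\le R(x)\le R(x_j)+\delta\qquad(x_{j-1}\le x\le x_j).
$$

Therefore

$$
\mathbb E\|R\|_\infty^2\le(2L^2+4)\,\mu_4\le C(\log n)^2\mu_4. \tag{11}
$$

Dilation does not change the supremum norm, and $\|a_3\|_\infty=a_3(0)=1/\sqrt{12\pi}$. Hence (8) gives

$$
\Big|\rho-\frac{|Z_3|}{\sqrt{12\pi}}\Big|\le\|R\|_\infty+\|\varepsilon\|_\infty .
$$

Since $\mathbb EZ_3^2=\mu_3$, Minkowski's inequality together with (10) and (11) proves (2). ∎

## 3. Two complements

The proof of the Theorem is complete, and nothing in this section is needed for it.

### 3.1. An example where (2) is sharper than (3)

Let $u,v$ be independent and uniform on $S^{d-1}$. Work in the space of traceless symmetric $d\times d$ matrices with the Hilbert–Schmidt inner product, which has dimension $n=(d-1)(d+2)/2$. Take $X=\sqrt n\,U$, where

$$
U=\sqrt{\frac d{d-1}}\Big(uu^{\mathsf T}-\frac1d\,\mathrm{Id}\Big),
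\qquad\text{so that}\qquad
\xi=\frac{d\langle u,v\rangle^2-1}{d-1}.
$$

Then $|U|=1$ and $\mathbb EU=0$. From $\mathbb E\langle u,v\rangle^4=3/(d(d+2))$ we get $\mu_2=1/n$. The covariance operator of $U$ thus has trace $1$ and squared Hilbert–Schmidt norm $1/n$. It therefore equals $\mathrm{Id}/n$, and $X$ is isotropic.

As $d\to\infty$, the moments of $\sqrt d\,\langle u,v\rangle$ tend to the standard normal moments. Hence $\mu_3\sim8d^{-3}$ and $\mu_4\sim60d^{-4}$, and (2) yields

$$
\mathbb E\rho^2\sim\frac{2}{3\pi d^3}.
$$

The bound (3) gives only $O(d^{-3}\log d)$.

### 3.2. The general lower bound

The same cancellation gives a short proof of a second result of Bobkov, Chistyakov and Götze.

**Proposition** ([1, Theorem 1.2]). *Assume only that $\mathbb E|X|^2=n$, and let $\sigma_4^2=\operatorname{Var}(|X|^2)/n$. Then*

$$
\mathbb E\omega^2\ge c\,\mathbb P\big\{|X-Y|\le\tfrac12\sqrt n\big\}-C\,\frac{1+\sigma_4^4}{n^2}.
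$$

*Proof.* Keep the notation $U,V,G,r$. Put $q=|U|^2+|V|^2$ and $\psi(t)=\mathbb E_Xe^{it\langle U,G\rangle}$. Since $\mathbb Er\le1$, Plancherel's theorem applied to $x\mapsto(F_\theta-\Phi)(x/r)$ gives

$$
\mathbb E\omega^2\ge\mathbb E(r\omega^2)\ge\frac1\pi\int_0^1\mathbb E\big|\psi(t)-e^{-r^2t^2/2}\big|^2\,\frac{dt}{t^2}.
$$

Let $\Pi$ be the orthogonal projection onto the fourth Wiener chaos of $G$. This is the space of polynomials in $G$ of degree at most four that are orthogonal to all polynomials of degree at most three. The generating function of the $h_k$ gives, for $w\in\mathbb R^n$,

$$
\Pi e^{it\langle w,G\rangle}=e^{-t^2|w|^2/2}\,\frac{t^4|w|^4}{\sqrt{24}}\,h_4\Big(\frac{\langle w,G\rangle}{|w|}\Big),
$$

interpreted as zero when $w=0$. By (4),

$$
\mathbb E|\Pi\psi(t)|^2=\frac{t^8}{24}\,\mathbb E\,\xi^4e^{-qt^2/2}.
$$

By Taylor's formula in $r^2$, the function $e^{-r^2t^2/2}$ differs from a quadratic polynomial in $G$ by at most $t^4(r^2-1)^2/8$. So (9) gives $\mathbb E|\Pi e^{-r^2t^2/2}|^2\le Ct^8/n^2$. Since $\Pi$ is a contraction and $|a-b|^2\ge\frac12|a|^2-|b|^2$, we obtain

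$$
\mathbb E\omega^2\ge c\,\mathbb E\Big[\xi^4\int_0^1t^6e^{-qt^2/2}\,dt\Big]-\frac C{n^2}.
$$

Suppose that $|U-V|\le\frac12$ and $q\ge\frac12$. Then $\xi=\frac12(q-|U-V|^2)\ge q/4$, and the integral is at least $cq^{-7/2}$. On this event the expression in brackets is therefore bounded below by a positive absolute constant. Finally, by independence and Chebyshev's inequality,

$$
\mathbb P\{q<\tfrac12\}\le\mathbb P\{|U|^2<\tfrac12\}^2\le16\,\sigma_4^4/n^2 .
$$

The proposition follows. ∎
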